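# The Adams trichotomy beyond trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tserunyan and Tucker-Drob proved that an acyclic measure-class-preserving graph is smooth, amenable and nonsmooth, or nonamenable according as its components have zero, one or two, or perfectly many nonvanishing ends. We prove the same trichotomy, for the graph and all its subrelations, when the components are Gromov hyperbolic and the number of short cycles through an edge grows slower than doubly exponentially. This growth threshold is sharp. For the ends of an arbitrary locally countable graph we prove every part of the trichotomy except one implication, which is false in that generality. The method also answers a question of Bowen on limit sets of parabolic equivalence relations.

## 1. Introduction

Let $E$ be a measure-class-preserving (mcp) countable Borel equivalence relation on a standard probability space $(X,\mu)$, and write $C_x=[x]_E$. The Radon–Nikodym cocycle satisfies $\rho^x(z)=\rho^x(y)\rho^y(z)$ and the mass transport principle
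$$\int\sum_{y\in C_x} f(x,y)\,d\mu(x)=\int\sum_{y\in C_x} f(y,x)\rho^x(y)\,d\mu(x)\qquad(f\ge0\text{ Borel}).\tag{1}$$
The relation is *pmp* if $\rho\equiv1$. It is *amenable* if, off a null set, there are Borel probability vectors $m^k_x$ on $C_x$ with $\|m^k_x-m^k_y\|_1\to0$ for all related $x,y$. This is equivalent to hyperfiniteness off a null set [CFW]. "Nowhere P" means that P fails on every non-null invariant Borel set.

Suppose that $E=E_G$ is the connectedness relation of a locally countable Borel graph $G$. Let $\partial C_x$ be the end space or the Gromov boundary of the component $C_x$. For a Borel subequivalence relation $R\subseteq E$, the set of *nonvanishing* boundary points is
$$N_R(x)=\{\xi\in\partial C_x:\ y_n\to\xi\text{ for some }y_n\in[x]_R\text{ with }\inf_n\rho^x(y_n)>0\}.$$

### Previous results

* Adams [A] proved that a pmp forest is amenable if and only if almost every component has at most two ends.
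* Tserunyan and Tucker-Drob [TT1, Theorem 1.1] proved the trichotomy (a)–(c) below when $G$ is acyclic and $R=E_G$. In [TT2] they treat amenable subrelations of acyclic graphs and prove the existence of unique maximal amenable extensions.
* Chen, Terlov and Tserunyan [CTT] proved that a locally finite mcp graph with at least three nonvanishing ends per component contains a nowhere amenable subforest.
* Kaimanovich [Kai] proved that a hyperbolic graphing of bounded geometry is amenable if and only if one can measurably select finitely many boundary points of each class. This criterion does not identify the points. He established boundary amenability for exponentially bounded hyperbolic spaces, and Ozawa [O] treated uniformly fine hyperbolic graphs.
* Bowen [Bw] studied the Tits alternative and maximal amenable subrelations for pmp relations acting on bundles of hyperbolic spaces.

### New results

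A graph is *fine* [Bd] if each edge lies on finitely many cycles of each length. For a connected graph with a base vertex, let $c_L(n)$ be the supremum, over edges within distance $n$ of that vertex, of the number of cycles of length at most $L$ through the edge. Call the graph **tame** if, for every $L$, all $c_L(n)$ are finite and
$$c_L(n)\le\exp(\exp(o(n))).$$
This does not depend on the base vertex. All locally countable trees are tame. So are all bounded degree graphs, and all locally finite graphs whose balls have size at most $\exp(\exp(o(n)))$.

We also consider the following property of $R$.

> **(Free)** For every $\theta>0$ there are Borel involutions $s_1,s_2,s_3$ of a conull set, with graphs in $R$, which generate a free action of $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$ and satisfy $|\log\rho^x(s_ix)|<\theta$.

**Theorem A.** *Let $G$ be a locally countable mcp Borel graph whose components are hyperbolic and tame. Let $\partial$ denote the Gromov boundary, and let $R\subseteq E_G$ be any Borel subrelation.*

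*(a) $R$ is smooth on a conull set if and only if $N_R(x)=\emptyset$ a.e.*

*(b) $R$ is amenable and nowhere smooth if and only if $|N_R(x)|\in\{1,2\}$ a.e.*

*(c) $R$ is nowhere amenable if and only if $N_R(x)$ is a.e. nonempty, closed and without isolated points.*

*(d) In case (b), $\{(x,y)\in E_G:N_R(x)=N_R(y)\}$ is, modulo null sets, the largest amenable subrelation of $E_G$ containing $R$. Case (c) is equivalent to (Free).*

*(e) For every $\alpha>0$, both (b) and (c) fail if $o(n)$ is replaced by $\alpha n+O(1)$ in the definition of tameness, even for locally finite $G$ and $R=E_G$.*

The main theorem of [TT1] is the case of no cycles and $R=E_G$. Theorem A also covers, for example, all free nonsingular actions of hyperbolic groups.

**Theorem B.** *Let $G$ be a locally countable mcp Borel graph and $R\subseteq E_G$ a Borel subrelation. Suppose that either*

*(i) $G$ is arbitrary and $\partial$ is the end space, or*

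*(ii) the components of $G$ are fine and hyperbolic and $\partial$ is the Gromov boundary.*

*Then, off a null set, $N_R(x)$ is closed and depends only on the measure class. For every $\theta>0$ it equals the set of boundary points at which $\{y\in[x]_R:|\log\rho^x(y)|<\theta\}$ accumulates. Moreover:*

* *$R$ is smooth where $N_R=\emptyset$, and nowhere smooth elsewhere;*
* *$R$ is amenable where $|N_R|=2$;*
* *where $|N_R|\ge3$, the set $N_R$ has no isolated points, and $R$ satisfies (Free) and is nowhere amenable.*

In (i), the condition $|N_R|=1$ cannot decide amenability, as free pmp actions of $\mathbb Z^2$ and $\mathbb F_2\times\mathbb Z$ show. Work of Chen, Terlov, Tserunyan and Tucker-Drob on ends of locally countable graphs is announced in [TT1, §1.6]. I have not seen it, and it may overlap with case (i). The announcement does not mention Gromov boundaries.

The proofs do not use the results of [TT1, TT2]. The first main idea is that random superlevel sets of $\rho$ are the classes of a pmp relation. This yields a theorem about abstract compactifications (§§2–3). The second is a construction of almost invariant measures that tolerates nearly doubly exponential growth (§6).

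## 2. Convergence structures

Fix a countable group $\{g_n\}$ of Borel automorphisms generating $E$ [FM]. Choices among countably many objects are made using this enumeration. Discarded null sets are enlarged to $E$-invariant Borel null sets.

**Lemma 1.** *If $x\mapsto F(x)\subseteq C_x$ is a Borel assignment of finite sets, then $X$ has a countable Borel partition into sets $B$ such that the sets $F(x)\cup\{x\}$, $x\in B$, are pairwise disjoint.*

*Proof.* First partition $X$ so that on each piece $F(x)\cup\{x\}\subseteq Hx$ for a fixed finite subset $H$ of the group. The graph joining $x$ to the other points of $H^{-1}Hx$ has bounded degree, so it has a finite Borel proper colouring [KST]. Refine by the colours. ∎

**Definition.** A *convergence structure* on $E$ is a Borel family of totally bounded metrics $D_x\le1$ on $C_x$ with the following two properties.

First, $D_x$ and $D_{x'}$ are uniformly equivalent whenever $xEx'$.

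Second, for every $\varepsilon>0$, countably many *$\varepsilon$-sparse* Borel sets cover $X$. Here $B$ is $\varepsilon$-sparse if there is a Borel function $\ell(y,x)\in\mathbb N$, defined for $x\in B$ and $y\in C_x$, such that within each class:

* **(S0)** for $x,y\in B$, we have $\ell(y,x)=0$ if and only if $x=y$;
* **(S1)** if $x\ne x'$ lie in $B$ and $\ell(y,x')\le\ell(y,x)$, then $D_x(y,x')\le\varepsilon$;
* **(S2)** for all $y,z$, only finitely many $x\in B$ have $D_x(y,z)>\varepsilon$.

Borel subsets of sparse sets are sparse. Each class $C$ has a compact completion $\overline C$, common to all $D_x$ with $x\in C$. For distinct $x,x'\in B\cap C$ and $y\in C$, two applications of (S1) give
$$D_x(y,x')>\varepsilon\ \Longrightarrow\ \ell(y,x)<\ell(y,x')\ \text{ and }\ D_{x'}(y,x)\le\varepsilon.\tag{2}$$
By continuity we get an analogue of the defining property of convergence groups:
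$$\min\{D_x(\xi,x'),D_{x'}(\xi,x)\}\le\varepsilon\qquad(\xi\in\overline C).\tag{3}$$

For $S\subseteq C$, let $\operatorname{Lim}S$ be its set of accumulation points in $\overline C$. It is compact, and empty exactly when $S$ is finite. For a Borel subrelation $R\subseteq E$, put
$$S_{(x,u)}=\{y\in[x]_R:\rho^x(y)>u\},\qquad \Lambda_R(x)=\bigcup_{0<u<1}\operatorname{Lim}S_{(x,u)}.$$
The set $\Lambda_R(x)$ depends only on $[x]_R$. Let $X_0,X_1,X_2,X_\infty$ be the sets where it has $0$, $1$, $2$, or more points.

**Theorem C.** *For any convergence structure on $E$ and any Borel subrelation $R$, the following hold off a null set.*

1. *$\Lambda_R(x)=\operatorname{Lim}\{y\in[x]_R:|\log\rho^x(y)|<\theta\}$ for all $\theta>0$. This compact set depends only on the measure class.*
2. *$R$ is smooth on $X_0$ and nowhere smooth off $X_0$.*
3. *On $X_\infty$, the set $\Lambda_R$ is perfect, and $R$ satisfies (Free) and is nowhere amenable.*
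4. *$R$ is amenable on $X_2$. For each Borel subrelation $R'\subseteq R$, we have $|\Lambda_{R'}|\ne1$ a.e. on $X_2$.*

**Measurability.** Embed $\overline{C_x}$ in $[0,1]^{\mathbb N}$ by $\xi\mapsto(D_x(\xi,g_nx))_n$. For a Borel family $S(x)\subseteq C_x$, the set
$$\operatorname{Lim}S(x)=\bigcap_k\overline{S(x)\setminus\{g_0x,\dots,g_kx\}}$$
is a Borel function of $x$ into the space of compact sets. Where it is nonempty, it has a dense sequence of Borel selectors [Ke, 12.13]. Each selector is a pointwise limit of Borel $C_x$-valued functions. Once part 1 is proved, these facts make all the sets and choices below Borel.

For $z\in C_x$, let $\pi(x,z)$ be the first of the points $g_nz$ that lies in $[x]_R$. This Borel map depends only on $[x]_R$ and $z$.

## 3. Proof of Theorem C

Write $\Lambda=\Lambda_R$.

### 3.1. Superlevel sets and recurrence

On $\widehat X=X\times(0,1)$, with $\widehat\mu=\mu\times\mathrm{Leb}$, define
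$$(x,u)\,\widehat R\,(y,v)\iff xRy\ \text{ and }\ u=v\rho^x(y).$$
This is the Maharam extension [M], restricted to a set of finite measure. It is pmp. Indeed, given Borel $f\ge0$ on $\widehat R$, apply (1) to
$$H(x,y)=\int_0^{\min(1,\rho^x(y))}f\big((x,u),(y,u/\rho^x(y))\big)\,du\qquad(xRy),$$
and observe that
$$\rho^y(x)H(x,y)=\int_0^{\min(1,\rho^y(x))}f\big((x,v/\rho^y(x)),(y,v)\big)\,dv.$$

Projection to $X$ maps the $\widehat R$-class of $p=(x,u)$ bijectively onto $S_p$. For $A\subseteq\widehat X$, let $A_p\subseteq S_p$ be the image of $A\cap[p]_{\widehat R}$.

**Proposition 2.**

*(i) For Borel $A\subseteq\widehat X$ and a.e. $p=(x,u)\in A$, we have $\operatorname{Lim}A_p=\Lambda(x)$.*

*(ii) For Borel $B\subseteq X$, a.e. $x\in B$ and all $\theta>0$,*
$$\Lambda(x)=\operatorname{Lim}\{y\in B\cap[x]_R:|\log\rho^x(y)|<\theta\}.$$

*Proof.* We first show that
$$\operatorname{Lim}A_p=\operatorname{Lim}S_p\quad\text{for a.e. }p\in A.\tag{4}$$
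By mass transport, almost no infinite class of a pmp relation meets $A$ in a finite nonempty set. So we may assume that $\Omega_p:=\operatorname{Lim}A_p$ is nonempty for all $p\in A$. This set is constant on $\widehat R$-classes.

Fix $\varepsilon>0$. For $p=(x,u)\in A$, compactness shows that only finitely many $y\in A_p$ have $D_x(y,\Omega_p)>\varepsilon$. Using Lemma 1 for $\widehat R$, partition $A$ into countably many Borel sets $A'$ such that:

* $A'$ projects into an $\varepsilon$-sparse set;
* $D_x(x',\Omega_p)\le\varepsilon$ for all distinct related $p=(x,u)$ and $p'=(x',u')$ in $A'$.

By (3), the sets
$$Y_p=\{y\in S_p:D_x(y,\Omega_p)>2\varepsilon\}$$
are disjoint for distinct related $p,p'\in A'$. Let each point of $[p]_{\widehat R}$ lying over $Y_p$ send unit mass to $p\in A'$. Every point sends at most $1$, so $Y_p$ is finite a.e. Thus every point of $\operatorname{Lim}S_p$ is within $2\varepsilon$ of $\Omega_p$. Letting $\varepsilon\to0$ along a sequence proves (4).

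Apply (4) to all sets $A=B\times J$, where $J$ is a rational interval. If $J\ni u$ is short enough, then $A_{(x,u)}$ is contained in the band in (ii). By Fubini, for a.e. $x\in B$, the limit set of each such band contains $\operatorname{Lim}S_{(x,u)}$ for a.e. $u$. These sets increase to $\Lambda(x)$ as $u\downarrow0$. The reverse inclusion is immediate, so (ii) holds.

Finally, $S_{(x,u)}$ contains the band with $B=X$ and $\theta=-\log u$. Hence $\operatorname{Lim}S_{(x,u)}=\Lambda(x)$, and (4) gives (i). ∎

Taking $B=X$ gives the formula in part 1. If $\nu\sim\mu$, apply (ii) to the sets $B=\{1/k<d\nu/d\mu<k\}$, on which the two cocycles have bounded ratio. This gives $\Lambda^\mu\subseteq\Lambda^\nu$ a.e., and symmetry gives equality.

On $X_0$ the superlevel sets are finite. The points of maximal weight therefore form a finite nonempty subset of each $R$-class, so $R$ is smooth there. Conversely, suppose $R$ is smooth on an invariant set, and send unit mass from each point to the representative of its class. By (1), almost every such class has finite total weight, so $\Lambda=\emptyset$. This proves part 2.

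### 3.2. Perfectness

Fix $\varepsilon=1/k$. Consider the set of $x$ for which $\Lambda(x)$ contains three points at mutual $D_x$-distances greater than $2\varepsilon$. Partition it into countably many $\varepsilon$-sparse sets $B$.

By Proposition 2(ii), for a.e. $x\in B$ and every $\xi\in\Lambda(x)$, there is $x'\in B\cap[x]_R$ with $x'\neq x$ and $D_x(x',\xi)\le\varepsilon$. At least two of the three points associated with $x'$ have $D_{x'}$-distance greater than $\varepsilon$ from $x$. By (3), both lie within $D_x$-distance $2\varepsilon$ of $\xi$.

This applies to a.e. $x\in X_\infty$ for all large $k$. Hence $\Lambda(x)$ has no isolated points.

### 3.3. Pairs of points that face each other

**Proposition 3.** *Let $B\subseteq X_\infty$ be a non-null Borel set, let $x\mapsto\xi(x)\in\Lambda(x)$ be Borel, and let $r,\theta>0$. There are distinct $R$-related $x,x'\in B$ with*
$$|\log\rho^x(x')|<\theta,\qquad D_x(x',\xi(x))<r,\qquad D_{x'}(x,\xi(x'))<r.$$

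*Proof.* Suppose not. Put $h_x=r-D_x(\cdot,\xi(x))$, which is $1$-Lipschitz for $D_x$. By perfectness, we may shrink $B$ to a non-null set and find $\varepsilon>0$ such that $B$ is $\varepsilon$-sparse and, for each $x\in B$, the set $\Lambda(x)\cap\{h_x>3\varepsilon\}$ has $D_x$-diameter greater than $2\varepsilon$.

Let $A=B\times(\exp(-\theta),1)$, and consider $P=A_p$ for $p\in A$. Any two points of $P$ satisfy $|\log\rho|<\theta$. So for distinct $z,z'\in P$,
$$h_{z'}(z)>0\ \Longrightarrow\ h_z(z')\le0.\tag{5}$$
Define the *parent* of $z\in P$ to be the point $x\in P\setminus\{z\}$ that minimizes $\ell(z,x)$ subject to $h_x(z)>2\varepsilon$, if such a point exists. Break ties in a Borel way.

*Claim. If $x,y\in P$ are distinct and $h_x(y)>3\varepsilon$, then $x$ is the parent of some $z$ with $D_x(y,z)\le\varepsilon$.*

Let
$$Z=\{y\}\cup\{z\in P\setminus\{x\}:h_z(y)>\varepsilon,\ h_x(z)>0\}.$$
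If $z\in Z$, $z'\in P\setminus\{z\}$ and $h_{z'}(z)>0$, then
$$\ell(y,z)<\ell(y,z')\quad\text{and}\quad D_{z'}(y,z)\le\varepsilon.\tag{6}$$
For $z=y$ this follows from (S0). Otherwise (5) gives $D_z(y,z')\ge h_z(y)-h_z(z')>\varepsilon$, and (2) applies.

Taking $z'=x$ in (6) shows that $\ell(y,\cdot)$ is bounded on $Z$, and that $D_x(y,z)\le\varepsilon$ for all $z\in Z$. Choose $z\in Z$ maximizing $\ell(y,z)$. Since $h_x(z)>2\varepsilon$, the point $z$ has a parent $z'$, and $\ell(z,z')\le\ell(z,x)$.

Suppose $z'\ne x$. Then (S1) gives $D_x(z,z')\le\varepsilon$, so $h_x(z')>0$. By (6), $h_{z'}(y)\ge h_{z'}(z)-\varepsilon>\varepsilon$ and $\ell(y,z')>\ell(y,z)$. So $z'\in Z$, contradicting maximality. This proves the claim.

By Proposition 2(i), $\operatorname{Lim}P=\Lambda$ for a.e. $p$. For each $x\in P$ we can then apply the claim to two points $y$ at $D_x$-distance greater than $2\varepsilon$ from each other. So $x$ has at least two children, while every point has at most one parent. Mass transport for $\widehat R$ gives $2\widehat\mu(A)\le\widehat\mu(A)$, a contradiction. ∎

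### 3.4. Proof of part 3

Fix $\theta>0$. Choose three distinct points $\xi_1(x),\xi_2(x),\xi_3(x)\in\Lambda(x)$, Borel in $x\in X_\infty$. Partition $X_\infty$ into countably many Borel sets $B$, each of which is $\varepsilon$-sparse for some $\varepsilon$ satisfying $D_x(\xi_i(x),\xi_j(x))>4\varepsilon$ on $B$ for $i\neq j$.

For each $i$, the pairs satisfying the conclusion of Proposition 3 with $\xi=\xi_i$ and $r=\varepsilon$ form a locally countable Borel graph on $B$. This graph is a countable union of Borel matchings [FM], so a greedy construction gives a Borel maximal matching. The unmatched points span no edge, so they form a null set by Proposition 3. We obtain fixed-point-free involutions $s_i$ of $B$, off a null set, with
$$|\log\rho^x(s_ix)|<\theta,\qquad D_x(s_ix,s_jx)>2\varepsilon\quad(i\ne j).$$

Freeness follows by ping-pong. Let $x_k=s_{i_k}x_{k-1}$, where $i_{k+1}\ne i_k$. The inequality $D_{x_k}(x_0,x_{k-1})\le\varepsilon$ holds for $k=1$. If it holds for $k$, then $D_{x_k}(x_0,x_{k+1})>\varepsilon$. By (2), it then holds for $k+1$, and $\ell(x_0,x_k)<\ell(x_0,x_{k+1})$. By (S0), $x_k\ne x_0$ for all $k\ge1$. Combining the pieces $B$ proves (Free).

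It remains to show that (Free) implies nowhere amenability. Take $\theta<\log2$, and let $T$ be the $3$-regular forest with edges $\{x,s_ix\}$. Suppose that on a non-null invariant set $Y$, the relation $R$ is an increasing union of finite Borel relations $R_n$. Root each component of $T\cap R_n$, and let each non-root send unit mass to its parent. By (1),
$$\int_Y\deg_{T\cap R_n}d\mu\le(1+\exp\theta)\,\mu(Y).$$
The left side tends to $3\mu(Y)$, a contradiction.

### 3.5. Proof of part 4

Cover $X_2$ by countably many sets $B\subseteq X_2$, each $\varepsilon$-sparse for some $\varepsilon$ such that the two points of $\Lambda(x)$ have $D_x$-distance greater than $3\varepsilon$ for $x\in B$. In a given $R$-class, label these points $\xi_-$ and $\xi_+$. For distinct $x,x'\in B$ in this class, write $x<x'$ if
$$D_x(x',\xi_+)\le\varepsilon\quad\text{and}\quad D_{x'}(x,\xi_-)\le\varepsilon.$$
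Applying (3) to $\xi_+$ and $\xi_-$ shows that exactly one of $x<x'$ and $x'<x$ holds.

Given three points of $B$ in the class, choose $y$ within $\varepsilon$ of $\xi_-$ in all three of their metrics. Among these points, $x<x'$ implies $D_x(y,x')>\varepsilon$, and hence $\ell(y,x)<\ell(y,x')$. So $<$ is a linear order. If $x<z<x'$, then $D_z(x,x')>\varepsilon$, so intervals are finite by (S2).

Joining consecutive points gives a Borel graph of degree at most two that generates $R|B$. It does not depend on the labelling. Uniform measures on its balls show that $R|B$ is amenable. Therefore $R$ is amenable on the saturation of each $B$, and so on $X_2$.

Now let $R'\subseteq R$, and apply Proposition 2(i) to $R'$ and $A=B\times(0,1)$. For a.e. $p=(x,u)\in A$ with $\Lambda_{R'}(x)\neq\emptyset$, the set $A_p$ is an infinite subset of our linear order. Almost surely it has no extreme element, since $\widehat{R'}$ is pmp and all its points could otherwise send unit mass to that element. So it has infinitely many points on each side of $x$. It therefore accumulates within $D_x$-distance $\varepsilon$ of both $\xi_-$ and $\xi_+$, and $|\Lambda_{R'}(x)|\ge2$. This completes the proof of Theorem C. ∎

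## 4. Graphs and their ends

Condition (V) below is a form of the visibility property of Karlsson [Kar] and Gerasimov [Ge]. We write $d$ for graph distance.

**Lemma 4.** *Let $E=E_G$. Let $D_x\le1$ be a Borel family of totally bounded metrics on $C_x$, uniformly equivalent within each class. Suppose that*

> **(V)** *for all $x$ and $\varepsilon>0$, there is a finite $F\subseteq C_x$ such that $D_x(y,z)\le\varepsilon$ whenever some geodesic from $y$ to $z$ avoids $F$.*

*Then $(D_x)$ is a convergence structure.*

*Proof.* Choose sets $F(x)\ni x$ witnessing (V) for $\varepsilon/2$, in a Borel way. Enlarge them so that each vertex of $F(x)$ is joined to $x$ by a geodesic inside $F(x)$. Let $B$ be a piece given by Lemma 1, and put $\ell(y,x)=d(y,F(x))$.

Property (S0) is clear. Property (S2) holds because a fixed geodesic meets only finitely many of the disjoint sets $F(x)$. For (S1), suppose $\ell(y,x')\le\ell(y,x)$. A geodesic from $y$ to a nearest point $p\in F(x')$ avoids $F(x)$. So does a geodesic from $p$ to $x'$ inside $F(x')$. Hence $D_x(y,x')\le\varepsilon$. ∎

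**Lemma 5.** *Suppose that $E_G$ has a convergence structure in which $\partial C$ is a subspace of $\overline C\setminus C$, with its usual notion of convergence of vertices to boundary points. Suppose that the points of $\overline C\setminus\partial C$ are labelled injectively by nonempty finite subsets of $C$, in a Borel way that is independent of any basepoint. Then the conclusions of Theorem B hold.*

*Proof.* We have $N_R=\Lambda_R\cap\partial C$. On $X_\infty$, every nonempty relatively open subset of the perfect compact set $\Lambda_R$ is uncountable, whereas $\overline C\setminus\partial C$ is countable. So $N_R$ is uncountable and has no isolated points.

Consider the part of $X_1\cup X_2$ where $\Lambda_R\not\subseteq\partial C$. Let $z(x)$ be the least vertex, in a fixed Borel linear order, that occurs in a label of a point of $\Lambda_R(x)$. Then $z$ is $R$-invariant, so $x\mapsto\pi(x,z(x))$ is a Borel selector for $R$. This part is therefore null by Theorem C(2). Thus $N_R=\Lambda_R$ a.e. off $X_\infty$, and Theorem C gives all the conclusions. ∎

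**Proof of Theorem B(i).** An end of $C$ is a choice $\xi(F)$ of a component of $C\setminus F$ for each finite vertex set $F$, decreasing in $F$. Vertices converge to $\xi$ if they eventually lie in each $\xi(F)$.

Let $\mathcal U$ be the countable family of all components of all the graphs $C\setminus F$. Enumerate it as $(U_i(x))_{i\ge1}$, in a Borel way, and put
$$D_x(y,z)=\sum_i2^{-i}\,|1_{U_i(x)}(y)-1_{U_i(x)}(z)|.$$
The indicator of a component of $C\setminus F$ is constant along any path avoiding $F$. So (V) holds and Lemma 4 applies. The completion is the closure of $C$ in $\{0,1\}^{\mathcal U}$, and it contains the end space with its usual topology (compare [KP]).

For a finite nonempty $W\subseteq C$, let $\omega_W\in\{0,1\}^{\mathcal U}$ be the indicator of $\{U:U\cap W\ne\emptyset\}$. The map $W\mapsto\omega_W$ is injective: if $v\in W\setminus W'$, the component of $v$ in $C\setminus W'$ distinguishes $\omega_W$ from $\omega_{W'}$. A vertex $v$ is the point $\omega_{\{v\}}$.

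Suppose that $\omega=\lim y_n$ is neither a vertex nor an end. After passing to a subsequence, there is a finite $F$ such that the $y_n$ lie in distinct components $V_n$ of $C\setminus F$, all with the same nonempty neighbour set $W\subseteq F$. Let $U$ be a component of some $C\setminus F'$. For large $n$, the set $V_n$ misses $F'$ and differs from $U$. For such $n$, we have $y_n\in U$ if and only if $U$ meets $W$. Hence $\omega=\omega_W$, and Lemma 5 applies. ∎

## 5. Fine hyperbolic graphs

We construct explicit metrics for Bowditch's compactification [Bd]. Lemma 6 is a quantitative form of a known property of fine hyperbolic graphs (see [Bd, Ge]).

Let $C$ be a connected fine hyperbolic graph. When measuring distances, identify each edge with its midpoint. Write
$$(u|v)_o=\tfrac12\big(d(o,u)+d(o,v)-d(u,v)\big).$$
Every point on a geodesic $[u,v]$ is at distance at least $(u|v)_o$ from $o$.

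Let $K$ be the least positive integer with the following two properties. Each vertex on a side of a geodesic triangle is within $K$ of the union of the other two sides. Also, $(u|v)_o\ge\min\{(u|w)_o,(w|v)_o\}-K$ for all vertices and midpoints. Put $L=26K$.

Call two edges adjacent if they lie on a common cycle of length at most $L$. Let $\Delta$ be the resulting distance on edges, with $\infty$ allowed. By fineness, $\Delta$-balls are finite. Also $d(e,f)\le\frac L2\Delta(e,f)$.

**Lemma 6.** *Each edge on a side of a geodesic triangle is within $\Delta$-distance $1$ of an edge on one of the other two sides.*

*Proof.* Let $e=ab$ lie on $[u,v]$, with $a$ nearer to $u$. Let $Z=[u,w]\cup[w,v]$, and assume that $e$ is not an edge of $Z$.

Take $a'\in[u,a]$ at distance $\min(K,d(u,a))$ from $a$. Then $d(a',Z)\le d(a',a)$. Let $P_a$ be the walk from $a$ to $a'$ along the side, followed by a shortest path to a vertex $a''\in Z$. It stays within distance $d(a',a)$ of $a'$. Define $b'$, $P_b$ and $b''$ symmetrically. Since $d(a',b')=d(a',a)+1+d(b,b')$, the walks $P_a$ and $P_b$ are vertex-disjoint. Each has length at most $2K$, and both stay within $5K$ of $a''$.

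We join $a''$ to $b''$ by a walk $Q$ of length at most $21K$. If they lie on a common side in $Z$, follow that side. Otherwise consider the segments $[a'',w]$ and $[b'',w]$ of $Z$.

* If $d(a'',w)\le7K$, go through $w$.
* If not, let $c\in[a'',w]$ be at distance $7K$ from $a''$. It is at distance at least $2K$ from a geodesic $[a'',b'']$. So a path $J$ of length at most $K$ joins $c$ to some $c'\in[b'',w]$. Follow $[a'',c]$, then $J$, then $[c',b'']$. The last segment has length at most $13K$. The path $J$ stays at distance at least $6K$ from $a''$, so it misses $P_a\cup P_b$.

The union $P_a\cup Q\cup P_b$ does not contain $e$. It contains a simple path from $a$ to $b$ of length at most $25K$. This path uses an edge of $Z$, because $P_a$, $P_b$ and $J$ are pairwise vertex-disjoint. Adding $e$ gives the required cycle. ∎

Let $I(u,v)$ be the set of edges on geodesics from $u$ to $v$. By Lemma 6 with $w=v$, it lies within $\Delta$-distance $1$ of any one such geodesic. In particular, it is finite. Put
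$$q_e(u,v)=2^{-\Delta(e,I(u,v))},\qquad q_e(u,u)=0.$$
Lemma 6 gives $q_e(u,v)\le2\max\{q_e(u,w),q_e(w,v)\}$.

Frink's lemma [Fr] states that if a symmetric function $q\geq0$ vanishes on the diagonal and satisfies this inequality, then the infimum of $\sum q(u_i,u_{i+1})$ over finite chains is a pseudometric between $q/4$ and $q$. We thus obtain canonical pseudometrics $\sigma_e$ with
$$\tfrac14q_e(u,v)\le\sigma_e(u,v)\le q_e(u,v)\le2^{-(u|v)_e/L}.\tag{7}$$

Let $D_x=\sum_{i\ge1}2^{-i}\sigma_{e_i(x)}$, where $(e_i(x))$ is a Borel enumeration of the edges of $C_x$. These are metrics, uniformly equivalent within each component.

If some geodesic from $u$ to $v$ avoids the $\Delta$-ball of radius $r$ about $e$, then $\sigma_e(u,v)\le2^{-r}$. This gives (V). It also gives total boundedness. Indeed, partition the vertices $u$ into finitely many pieces according to the values $d(u,a)-d(u,b)$, for $ab$ in that ball. No geodesic between two vertices of the same piece uses an edge of the ball. By Lemma 4, $(D_x)$ is a convergence structure.

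**Lemma 7.** *We have $\overline C=C\sqcup\partial C$, with the usual topology on $\partial C$ and the usual convergence of vertices to $\partial C$. Every vertex is joined to every boundary point by a geodesic ray.*

*Proof.* By (7), sequences converging to infinity in Gromov's sense are Cauchy, and equivalent sequences have the same limit.

Conversely, let $u_n\to\xi\in\partial C$ in Gromov's sense, and suppose that $(u_n|v_n)_o\le r$ for infinitely many $n$, where $r$ is an integer. We show that $(u_n)$ and $(v_n)$ do not have a common limit in $\overline C$.

Put $s=r+K+2L$. Choose $m$ with $(u_n|u_m)_o>s+2L$ for all $n\ge m$. Let $e$ be the edge of a geodesic $[o,u_m]$ with $d(o,e)=s+\frac12$. Take $n\ge m$ with $(u_n|v_n)_o\le r$. Applying Lemma 6 twice gives an edge $f$ of $[o,v_n]\cup[v_n,u_n]\cup[u_n,u_m]$ with $\Delta(e,f)\le2$, and so $d(e,f)\le L$.

The segment $[u_n,u_m]$ is too far from $o$ to contain $f$. If $f\in[o,v_n]$, then $(u_m|v_n)_o\ge s-L$, so $(u_n|v_n)_o\ge s-L-K>r$, which is false. Hence $f\in[v_n,u_n]$, and $\sigma_e(u_n,v_n)\ge1/16$.

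So $\partial C$ injects into $\overline C\setminus C$, and the two notions of convergence of vertices to $\partial C$ agree. Both completions are metrizable with $C$ dense. Approximating boundary points by vertices therefore shows that the two topologies on $\partial C$ agree.

Now take any sequence $(u_n)$ of vertices, with geodesics $[o,u_n]$. Successively pass to subsequences on which the initial segments of lengths $1,2,\dots$ are constant. If this continues forever, a diagonal subsequence converges to the boundary point of a geodesic ray from $o$.

Otherwise there are a vertex $p$ and a subsequence along which either $u_n=p$, or the terminal segments $[p,u_n]$ have distinct first edges. Since every $I(p,b)$ is finite, each edge lies on only finitely many of these segments. Thus $u_n\to p$ in $\overline C$.

This proves $\overline C=C\sqcup\partial C$. Applying the same argument to a sequence $u_n\to\xi$ gives a ray from $o$ to $\xi$. ∎

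Lemma 5 now proves **Theorem B(ii)**.

## 6. Boundary amenability and the proof of Theorem A

**Proposition 8.** *Let $C$ be tame and hyperbolic. For $x\in C$, $\xi\in\partial C$ and $t\geq1$, there are canonically defined probability vectors $p^t_{x,\xi}$ on the edges of $C$ such that*
$$\lim_{t\to\infty}\|p^t_{x,\xi}-p^t_{y,\xi}\|_1=0\qquad(x,y\in C).$$

*Proof.* Fix $\xi$. Let $\chi(s)=\exp(-1/s)$ for $s>0$ and $\chi(s)=0$ for $s\le0$. Define
$$s_x(e)=\sigma_e(x,\xi)-\tfrac18,\qquad w_x(e)=\chi(s_x(e)),\qquad T_x=\{e:w_x(e)>0\}.$$
Write $|e|=d(x,e)$, and let $\gamma$ be a geodesic ray from $x$ to $\xi$.

*Step 1: the support.* By (7), $w_x(e)\ge\exp(-8)$ for every edge of $\gamma$. So $\sum_e w_x(e)=\infty$.

If $e\in T_x$, then $\Delta(e,I(x,\gamma(n)))\le2$ for large $n$, so $\Delta(e,\gamma)\le3$. By tameness,
$$\#\{e\in T_x:|e|\le n\}\le(n+2L+1)\big(1+L\,c_L(n+4L)\big)^3\le\exp(\exp(o(n))).\tag{8}$$

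*Step 2: a cutoff that does not use the basepoint.* Put $(e'|\xi)_e=\limsup_{z\to\xi}(e'|z)_e$, where $z$ ranges over vertices. Write $e'\preceq e$ if $(e'|\xi)_e\le7L$. This relation does not depend on $x$.

Each $e\in T_x$ is within $3L/2$ of $\gamma$, and hence within $3L$ of $\gamma(|e|)$. By hyperbolicity, $(e'|\xi)_e$ differs from $\lim_n(e'|\gamma(n))_e$ by at most $K$. Also $(\gamma(i)|\gamma(n))_{\gamma(j)}=\max(i-j,0)$ for large $n$. So for $e,e'\in T_x$, the number $(e'|\xi)_e$ is within $6L+K\le7L$ of $\max(|e'|-|e|,0)$. Therefore
$$|e'|\le|e|\ \Longrightarrow\ e'\preceq e\ \Longrightarrow\ |e'|\le|e|+14L.\tag{9}$$

For $e\in T_x$, define
$$M_x(e)=\sum_{e'\preceq e}w_x(e'),\qquad m^t_x(e)=\frac{w_x(e)}{(1+M_x(e)/t)^2},$$
and set $m^t_x=0$ off $T_x$. By (8) and (9), $M_x(e)$ is finite.

List $T_x$ as $e_1,e_2,\dots$ in nondecreasing order of $|e|$. By (9), $M_x(e_k)\ge\sum_{i\le k}w_x(e_i)$, so
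$$\|m^t_x\|_1\le\int_0^\infty(1+s/t)^{-2}\,ds=t.$$
By monotone convergence, $\|m^t_x\|_1\to\infty$ as $t\to\infty$. Let $p^t_{x,\xi}=m^t_x/\|m^t_x\|_1$.

*Step 3: changing the basepoint.* Fix $y\in C$ and $0<\theta<1$. By (7),
$$|s_x(e)-s_y(e)|\le\tau(e):=2^{-(|e|-d(x,y))/L}.$$
Let $Q$ be the set of $e\in T_x\cup T_y$ such that
$$\tau(e)^{1/3}>\theta\quad\text{or}\quad\min(s_x(e),s_y(e))<\tau(e)^{1/3}.$$
Only finitely many edges of $T_x\cup T_y$ satisfy the first condition. For the other edges of $Q$, both $s_x(e)$ and $s_y(e)$ are at most $2\tau(e)^{1/3}$. Hence
$$w_x(e),\,w_y(e)\le\exp\big(-\tfrac12\tau(e)^{-1/3}\big).$$
This bound decays doubly exponentially in $|e|$. By (8) for $x$ and for $y$,
$$b:=\sum_{e\in Q}\big(w_x(e)+w_y(e)\big)<\infty.$$

For $e\in(T_x\cup T_y)\setminus Q$, both weights are positive and
$$\Big|\log\frac{w_x(e)}{w_y(e)}\Big|=\Big|\frac1{s_x(e)}-\frac1{s_y(e)}\Big|\le\tau(e)^{1/3}\le\theta.$$
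Since $\preceq$ does not depend on the basepoint, these edges also satisfy $M_x(e)\le\exp(\theta)M_y(e)+b$, and symmetrically. For $t\ge b/\theta$, it follows that $1+M_x(e)/t$ and $1+M_y(e)/t$ agree within a factor $\exp\theta$. So $m^t_x$ and $m^t_y$ agree off $Q$ within a factor $\exp(3\theta)$, and
$$\|m^t_x-m^t_y\|_1\le(\exp(3\theta)-1)\|m^t_y\|_1+b.$$
Normalizing gives $\limsup_t\|p^t_{x,\xi}-p^t_{y,\xi}\|_1\le2(\exp(3\theta)-1)$. Let $\theta\to0$. ∎

**Corollary 9.** *Let $G$ be as in Theorem A. If a Borel subrelation $R$ admits an invariant Borel assignment of nonempty finite sets $\Phi(x)\subseteq\partial C_x$, then $R$ is amenable.*

*Proof.* Average $p^t_{x,\xi}$ over $\xi\in\Phi(x)$. Split the mass of each edge equally between its endpoints, and push the result forward to $[x]_R$ by $\pi(x,\cdot)$. The formulas above involve only countable operations, so the resulting probability vectors are Borel. Both $\Phi(x)$ and $\pi(x,\cdot)$ depend only on $[x]_R$, so Proposition 8 makes these vectors asymptotically $R$-invariant. ∎

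**Proof of Theorem A.** Apply Theorem B(ii), together with Corollary 9 for $\Phi=N_R$ on $X_1\cup X_2$. We find that $R$ is:

* smooth on $X_0$;
* amenable and nowhere smooth on $X_1\cup X_2$;
* nowhere amenable on $X_\infty$.

These three behaviours are mutually exclusive on non-null invariant sets. This proves (a)–(c). The equivalence with (Free) follows from §3.4.

In case (b), the relation $\overline R=\{(x,y)\in E_G:N_R(x)=N_R(y)\}$ contains $R$, and it is amenable by Corollary 9. Let $R\subseteq R'\subseteq E_G$ with $R'$ amenable. Then $\emptyset\ne\Lambda_R\subseteq\Lambda_{R'}$ and $|\Lambda_{R'}|\le2$ a.e. Theorem C(4), applied to $R'$ and its subrelation $R$, forces $\Lambda_R=\Lambda_{R'}$. So $N_R$ is $R'$-invariant, and $R'\subseteq\overline R$ off a null set. This proves (d).

For (e) we use horoballs. That boundary amenability can fail without growth assumptions was shown by Kaimanovich [Kai]. Take a free pmp action of $\mathbb F_2$ on $(Y,\nu)$, with word metric $d_0$ on orbits. Give $X=Y\times\mathbb N$ the measure $\nu\times\sum_{k\ge0}2^{-k-1}\delta_k$. For an integer $m\ge1$, define $G_m$ by joining

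* $(y,k)$ to $(y,k+1)$, and
* $(y,k)$ to $(y',k)$ whenever $0<d_0(y,y')\le2^{\lfloor k/m\rfloor}$.

The components of $G_1$ are combinatorial horoballs. These are hyperbolic and have exactly one boundary point [GM, §3.1]. The map $(y,k)\mapsto(y,\lfloor k/m\rfloor)$ is a quasi-isometry on each component, so the same holds for $G_m$.

The ball of radius $n$ about $(y,0)$ has at most $(n+1)5^{\,n2^{n/m}}$ vertices. Moreover $c_L(n)$ is at most $L$ times the $L$-th power of the size of the ball of radius $n+L$. Hence $c_L(n)\le\exp(\exp(\alpha n+O_L(1)))$ once $m>(\log2)/\alpha$.

The relation $E_{G_m}$ is mcp. It is nowhere amenable, because its restriction to the complete section $Y\times\{0\}$ comes from a free pmp action of $\mathbb F_2$. By Theorem B(ii), almost every component has exactly one nonvanishing boundary point. So (b) and (c) both fail. ∎

## 7. A question of Bowen

Under the Main Assumption of [Bw], a pmp relation $E$ acts on a bundle of hyperbolic spaces with a metrically proper section whose orbits have compact closure in the Gromov completion. An aperiodic hyperfinite subrelation is *parabolic* if it has a unique invariant field of boundary probability measures, and these measures are point masses. Bowen leaves open whether its limit set must be a single point [Bw, §1.3.3].

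**Corollary 10.** *Under this assumption, almost every class of a parabolic hyperfinite subrelation has a one-point limit set.*

*Proof.* The section induces a Borel $\delta$-hyperbolic pseudometric $d$ with finite balls on each class, for some $\delta>0$. Apply Frink's lemma to $q_x(y,z)=2^{-(y|z)_x/\delta}$ for $y\ne z$, with $q_x(y,y)=0$. The resulting metrics $D_x$ are uniformly equivalent within each class. They are totally bounded by the compactness assumption, and completing a class adds exactly its limit set.

For each $r\geq1$, Lemma 1 partitions $X$ into countably many sets whose distinct related points are at distance greater than $r$. On such a set take $\ell=\lceil d\rceil$. Property (S0) is clear. If $\ell(y,x')\le\ell(y,x)$, then $(y|x')_x\ge(r-1)/2$, which gives (S1) for large $r$. Property (S2) follows from $(y|z)_x\ge d(x,y)-d(y,z)$ and the finiteness of balls.

So Theorem C applies. Since $\rho\equiv1$, the set $\Lambda_R(x)$ is the limit set of $[x]_R$. For aperiodic hyperfinite $R$, it has one or two points a.e. If it had two points on a non-null set, the uniform measures on those pairs would be invariant there, contradicting parabolicity. ∎
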